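# Hexatic Order on Fluctuating Surfaces: Two-Loop Renormalization and the Kosterlitz-Thouless Transition

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the complete two-loop recursion relations for the bending rigidity $\kappa$ and the area of a hexatic membrane, with their full dependence on the ratio of the hexatic rigidity $K$ to $\kappa$. In the crinkled phase the fractal dimension is $d_H=2+T/(\pi K)+5T^2/(4\pi^2K^2)+\cdots$. We obtain the exponents for normal correlations and corrections to scaling to the same order, and we verify that the logarithms exponentiate. The screened hexatic rigidity of Park and Lubensky is found to flow even without disclinations. As a result, the Kosterlitz-Thouless line at vanishing disclination fugacity does not depend on the microscopic bending rigidity. That rigidity instead rescales the fugacity, by a factor we give in closed form.

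## I. Introduction

Thermal undulations soften a fluid membrane at long distances [1]. Orientational order in the tangent plane opposes this softening, because it produces a Coulomb interaction between regions of Gaussian curvature [2]. David, Guitter and Peliti [3] showed that without disclinations the hexatic rigidity $K$ is not renormalized, and that at one loop the bending rigidity $\kappa$ flows to $K/4$. This fixed line describes the crinkled phase. To first order in $T/K$ its fractal dimension is $d_H=2+T/(\pi K)$, and its normals decorrelate with exponent $\eta=2T/(\pi K)$.

Guitter and Kardar [4] discussed how disclinations destroy this phase. Park and Lubensky [5,6] then derived recursion relations that include the disclination fugacity $y$. They found that height fluctuations screen $K$ to

$$\overline K=K-\frac{3T}{32\pi}\Big(\frac K\kappa\Big)^2. \tag{1.1}$$

In their equations $\overline K$ replaces $K$ and is constant at $y=0$. In the equation for $\kappa$, however, the difference between $\overline K$ and $K$ is a two-loop term, and the other terms of that order were not included. They also pointed out that the power law for the normals had not been tested at second order.

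Deem and Nelson [7] remarked that $\overline K$ might flow at higher order. Codello and Zanusso [8] recovered the one-loop flow with the functional renormalization group. Their further terms in $d_H$ come from a truncation and contain a regulator-dependent constant. We know of no complete two-loop calculation for hexatic membranes.

In this paper we carry out that calculation. With $u=K/\kappa$, the recursion relation at $y=0$ is

$$\frac1T\frac{d\kappa}{dl}=-\frac{3}{4\pi}\Big(1-\frac u4\Big)-\frac{3T}{256\pi^2\kappa}\,(12-13u+4u^2). \tag{1.2}$$

Together with the recursion relation for the area, it gives the universal exponents

$$d_H=2+\frac{T}{\pi K}+\frac{5T^2}{4\pi^2K^2},\qquad \eta=2(d_H-2),\qquad \omega=\frac{3T}{\pi K}-\frac{39T^2}{4\pi^2K^2}, \tag{1.3}$$

where $\omega$ is the rate of approach to the fixed line. For $p$-atic order at $y\to0$, we find that disclination pairs unbind at $K/T=2p^2/\pi+3/(2\pi)+O(p^{-2})$, whatever the microscopic value of $\kappa$. This replaces the curved critical line of Ref. [5].

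Our results are those of renormalized perturbation theory. As in Ref. [5], they require $T/(2\pi\kappa)$ and $KT/(2\pi\kappa^2)$ to be small. At the transition both are of order $p^{-2}$.

In Sec. II we expand the geometry of a surface about a cylinder. In Sec. III we continue the model to $2-\epsilon$ dimensions and fix the normalization of $K$. Section IV evaluates all two-loop diagrams. Section V derives the recursion relations, the exponents and the critical line, and Sec. VI reviews the results. The Appendix outlines a check by a different method. We set $T=1$ from here on.

## II. Differential Geometry Near a Cylinder

A cylinder is a convenient background because it has mean curvature but is intrinsically flat and translationally invariant.

### A. The curvature tensor

Consider a $D$-dimensional cylinder $S^1\times\mathbb R^{D-1}$ of radius $1/c$ in $\mathbb R^{D+1}$. Let $x$ be arc length around it, $n$ the unit vector along $x$, and $h$ a radial displacement. Subscripts on fields denote derivatives.

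Put $\rho=1+ch$, and let a hat mean that a factor $1/\rho$ is supplied for each $x$ derivative. With $b_\alpha=\hat h_\alpha$ and $W^2=1+b^2$, the area element is $\sqrt g=\rho W$. In the frame $(\rho^{-1}\partial_x,\partial_\perp)$ the metric is $\delta_{\alpha\beta}+b_\alpha b_\beta$ and the curvature tensor is $M/W$, where

$$M_{\alpha\beta}=\frac c\rho\big[n_\alpha n_\beta+b_x(n_\alpha b_\beta+b_\alpha n_\beta)\big]-\hat h_{\alpha\beta}. \tag{2.1}$$

Let $H$ be the sum of the principal curvatures and $S$ the sum of their products in pairs. For $D=2$, $S$ is the Gaussian curvature. Writing $F=\rho/W$ and $S_2(M)=\frac12[(\operatorname{tr}M)^2-\operatorname{tr}M^2]$, we have

$$\sqrt g\,H^2=FB^2,\qquad B=\operatorname{tr}M-\frac{bMb}{W^2}, \tag{2.2}$$

$$\sqrt g\,S=F\Big[S_2(M)-\frac{(\operatorname{tr}M)\,bMb-bM^2b}{W^2}\Big]. \tag{2.3}$$

We need the terms that contribute to two-loop vacuum diagrams at order $c^2$. We use the abbreviations

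$$w=h_\alpha h_\alpha,\quad \Delta=h_{\alpha\alpha},\quad X=h_{xx},\quad \Delta_\perp=\Delta-X,\quad Q=h_\alpha h_\beta h_{\alpha\beta},\quad Q_x=h_xh_\alpha h_{x\alpha}.$$

### B. Mean curvature

To the required order,

$$\begin{aligned}
B&=c-\Delta-c^2h+c(h_x^2+2hX)+Q-3c^2h(h_x^2+hX)-c(wh_x^2+4hQ_x),\\
F&=1+ch-\tfrac12w+ch(h_x^2-\tfrac12w)+\tfrac38w^2 .
\end{aligned} \tag{2.4}$$

Up to total derivatives, $2Q=-w\Delta$ and $2hQ_x=-w(h_x^2+hX)$. The parts of $FB^2$ of second, third and fourth order in $h$ are then

$$\begin{aligned}
(FB^2)_2&=\Delta^2-c^2(2h_x^2+\tfrac12w),\\
(FB^2)_3&=c\,\Delta\,(h\Delta-2h_x^2-4hX),\\
(FB^2)_4&=-2\Delta Q-\tfrac12w\Delta^2\\
&\quad+c^2\big[wh_x^2+2whX+2h\Delta h_x^2+2h^2X\Delta+(h_x^2+2hX)^2+\tfrac38w^2\big].
\end{aligned} \tag{2.5}$$

### C. Gaussian curvature and gradient energy

Equation (2.1) expands to

$$M_{\alpha\beta}=(c-c^2h)n_\alpha n_\beta-h_{\alpha\beta}+c(n_\alpha\partial_\beta+n_\beta\partial_\alpha)(hh_x).$$

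When this is inserted in Eq. (2.3), the terms of order $c^2h^2$ cancel. With $S_h=S_2(h_{\alpha\beta})$, and without integrating by parts, we obtain

$$\sqrt g\,S=-c\Delta_\perp+S_h+c\big[Q-\Delta h_x^2-2h(\Delta X-h_{x\alpha}h_{x\alpha})+hS_h+\tfrac12w\Delta_\perp\big]. \tag{2.6}$$

For a scalar field $\psi$,

$$\sqrt g\,g^{\alpha\beta}\psi_\alpha\psi_\beta=(\nabla\psi)^2+ch[(\nabla\psi)^2-2\psi_x^2]+c^2h^2\psi_x^2+\tfrac12w(\nabla\psi)^2-(h_\alpha\psi_\alpha)^2 . \tag{2.7}$$

## III. Model Hamiltonian

### A. The sine-Gordon model in $D$ dimensions

We start from the sine-Gordon Hamiltonian of Ref. [5] at $y=0$ and zero renormalized tension. Absorbing a factor $ip/2\pi$ into the scalar field gives

$$\mathcal H=\int d^Dx\sqrt g\,\Big[\frac{\kappa_0}{2}H^2-\frac{1}{2K_0}g^{\alpha\beta}\psi_\alpha\psi_\beta+\psi S\Big], \tag{3.1}$$

where $\psi$ is integrated along the imaginary axis.

We regularize with $D=2-\epsilon$. This respects Euclidean invariance and removes both power divergences and ultralocal Jacobians. By power counting, the counterterms are local invariants of dimension at most two. No redefinition of $h$ arises, since its equation of motion has dimension three. The counterterm $\int\sqrt g\,S$ does not contribute at two loops, because the quadratic part of Eq. (2.6) is a total derivative.

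To regulate the infrared, we let only modes with $q>\mu=a^{-1}e^{-l}$ fluctuate, where $a$ is a molecular length. This does not change the ultraviolet counterterms. The basic integral is

$$I=\int_{q>\mu}\frac{d^Dq}{(2\pi)^Dq^2},\qquad \frac{dI}{dl}=\epsilon I\;\xrightarrow[\epsilon\to0]{}\;\frac1{2\pi}. \tag{3.2}$$

To lowest order $\langle h_\alpha h_\beta\rangle=-\langle hh_{\alpha\beta}\rangle=\nu\delta_{\alpha\beta}$, where $\nu=I/(D\kappa_0)$. We also write $\lambda=1/(2\pi\kappa)$.

### B. Normalization of the hexatic rigidity

In two dimensions $K$ multiplies a nonlocal interaction between Gaussian curvatures and does not flow at $y=0$ [3]. Two identities protect its value at one loop. The integral $\int\sqrt g\,S$ is topological, and $\langle\sqrt g\,g^{\alpha\beta}\rangle=\delta^{\alpha\beta}$.

Both identities fail at order $\epsilon$, and a pole turns each failure into a finite term. Hence $K_0$ differs from $K$. Finite renormalizations of this kind are familiar when a specifically two-dimensional coupling is continued in dimension [9].

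On a flat background, Eq. (2.7) shows that the coefficient of $(\nabla\psi)^2$ is multiplied by $1+\frac12(D-2)\nu$. The bubble with two $\psi S_h$ vertices is of order $q^4/\mu^2$ at small $q$ and does not affect this coefficient.

For the coefficient of $\psi S$, take $\psi$ constant on a general background. Let $S_3$ be the third elementary symmetric function of the principal curvatures. Reilly's formulas [10] for a normal displacement $h$ are

$$\delta\!\int\!\sqrt g\,S=3\!\int\!\sqrt g\,S_3h,\qquad \delta S_3=-\mathcal T^{\alpha\beta}\nabla_\alpha\nabla_\beta h+\text{terms without derivatives of }h.$$

Here the Newton tensor $\mathcal T$ is divergence free and has trace $(D-2)S$. To second order in curvature, the part of $\int\sqrt g\,S$ quadratic in $h$ is therefore $\frac32\int\sqrt g\,\mathcal T^{\alpha\beta}h_\alpha h_\beta$. Its average multiplies the coefficient of $\psi S$ by $1+\frac32(D-2)\nu$, and it generates no term $\psi H^2$.

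Rescaling $\psi$ to restore that coefficient to one gives $K=K_0[1+\frac52(D-2)\nu]$. Since $(D-2)\nu\to-\lambda/2$,

$$K_0=K\big(1+\tfrac54\lambda+\cdots\big). \tag{3.3}$$

### C. Propagators and vertices

In this subsection and in Sec. IV, $u$ stands for $K_0/\kappa_0$. Put $\zeta=1-q_x^2/q^2$. The first term of Eq. (2.6) mixes $\psi$ with $h$, and the shift $\psi=\psi'+K_0c\,\zeta h$ removes the mixing. The propagators are then

$$G_{\psi'\psi'}=-\frac{K_0}{q^2},\qquad G_{hh}=\frac{1}{\kappa_0q^4}\Big(1+\frac{c^2\Pi}{q^2}\Big),\qquad \Pi=\frac52-2\zeta-u\zeta^2. \tag{3.4}$$

Every vacuum diagram may be averaged over the direction of $n$, and we denote this average by a bar. Define

$$z_0=\frac12+\frac2D,\qquad z_1=\overline\zeta=\frac{D-1}{D},\qquad z_2=\overline{\zeta^2}=\frac{D^2-1}{D(D+2)}, \tag{3.5}$$

so that $\overline\Pi=z_0-uz_2$.

At a cubic vertex with momenta $\mathbf q_1+\mathbf q_2+\mathbf q_3=0$, let $s_i=q_i^2$ and $x_i=q_{ix}$. We also set

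$$e_1=\sum_is_i,\qquad e_2=\sum_{i<j}s_is_j,\qquad \mathcal G=s_1s_2-(\mathbf q_1\!\cdot\mathbf q_2)^2=e_2-\tfrac14e_1^2,$$

$$v=e_2-e_1\sum_ix_i^2,\qquad f_1=\mathbf q_2\!\cdot\mathbf q_3-2x_2x_3\quad\text{(and cyclically)}.$$

After the shift, Eqs. (2.5)–(2.7) give the following vertices, with the legs in the order 1, 2, 3:

$$\begin{aligned}
V_{hhh}&=\kappa_0c\,\big[v+u\,\mathcal G(\zeta_1+\zeta_2+\zeta_3)\big],\\
V_{hh\psi'}&=\mathcal G+c^2(f_1\zeta_2+f_2\zeta_1),\\
V_{\psi'\psi'h}&=cf_3/K_0 .
\end{aligned} \tag{3.6}$$

The isotropic second and fourth moments of $n$ give the averages we need:

$$\begin{aligned}
\overline{\zeta_i\zeta_j}&=z_2-\frac{2\mathcal G}{D(D+2)s_is_j}\qquad(i\ne j),\\
\overline{v^2}&=e_2^2-\frac2De_1^2e_2+\frac{6e_1^2\sum_is_i^2}{D(D+2)},\\
\overline{v\zeta_3}&=z_1e_2-\frac{(D-1)e_1^2+4\mathcal Ge_1/s_3}{D(D+2)},\\
\overline{f_1\zeta_2}&=\tfrac12(2z_2-z_1)(s_1-s_2-s_3),\\
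\overline{f_3^2}&=\frac{D-2}{D+2}(s_1s_2-\mathcal G)+\frac{4s_1s_2}{D(D+2)} .
\end{aligned} \tag{3.7}$$

## IV. The Effective Bending Rigidity and Area

We define the running rigidity by writing the $c^2$ term of the free energy per unit base area as $\kappa c^2/2$. It takes the form

$$\kappa=\kappa_0-\overline\Pi\,I+C\,\frac{I^2}{\kappa_0}. \tag{4.1}$$

The one-loop term comes from $\frac12\int_q\ln(1-c^2\Pi/q^2)$. We omit two-loop terms that are finite as $\epsilon\to0$, since they first affect the flow at three loops. We must find $C$ through order $\epsilon$.

### A. Two-loop integrals

As in two-dimensional sigma models [11], the poles reduce to products of one-loop integrals. For an integrand $f(s_1,s_2,s_3)$ of degree $-2$, write its two-loop integral as $\{f\}I^2$ plus finite terms.

Each integrand below is a sum of monomials $s_1^{-j}s_2^{-k}s_3^{-m}$ with $j+k+m=2$. At least one index is nonpositive, say $m$. The restriction $q_3>\mu$ can then be dropped at the cost of a finite term, because at bounded $q_3$ the other integral converges for $j+k\ge2$.

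The integral now factorizes, and only the term $1/(s_1s_2)$ has a pole. Thus $J_{j,k,m}=\{s_1^{-j}s_2^{-k}s_3^{-m}\}$ is the coefficient of $s_1^{j-1}s_2^{k-1}$ in the angular average of $|\mathbf q_1+\mathbf q_2|^{-2m}$. It vanishes if two indices are nonpositive, and

$$J_{1,1,0}=J_{2,1,-1}=J_{3,1,-2}=1,\qquad J_{2,2,-2}=2+\frac4D,\qquad J_{3,2,-3}=3+\frac{12}D . \tag{4.2}$$

In particular,

$$\Big\{\frac{\mathcal G}{s_1s_2s_3^2}\Big\}=\frac14,\qquad \Big\{\frac{\mathcal G}{s_1^2s_2^2}\Big\}=z_1 . \tag{4.3}$$

Let $m_4$, $m_{31}$, $m_{22}$ and $m_{211}$ be the sums of the distinct permutations of $s_1^4$, $s_1^3s_2$, $s_1^2s_2^2$ and $s_1^2s_2s_3$. With these as numerators, Eq. (4.2) gives the following values of $\{f\}$.

| Denominator | $m_4$ | $m_{31}$ | $m_{22}$ | $m_{211}$ |
|---|---|---|---|---|
| $s_1^3s_2^2s_3$ | $5+12/D$ | $5+4/D$ | 2 | 2 |
| $(s_1s_2s_3)^2$ | $6+12/D$ | 6 | 0 | 3 |

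Since $16\mathcal G^2=m_4-4m_{31}+6m_{22}+4m_{211}$,

$$E_1\equiv\Big\{\frac{\mathcal G^2}{s_1^3s_2^2s_3}\Big\}=\frac{5D-4}{16D},\qquad E_2\equiv\Big\{\frac{\mathcal G^2}{s_1^2s_2^2s_3^2}\Big\}=\frac{3\epsilon}{8D}. \tag{4.4}$$

Over the denominator $(s_1s_2s_3)^2$, the numerators $e_2^2$, $e_1^2e_2$ and $e_1^2\sum_is_i^2$ give $6$, $21$ and $24+12/D$.

One more integral is needed, and it is easier to do geometrically. Write $\mathcal G=s_1s_2\sin^2\vartheta$, where $\vartheta$ is the angle of the momentum triangle opposite $\mathbf q_3$. In the plane, the points from which $\mathbf q_3$ subtends more than $\vartheta$ fill an area $s_3(\pi-\vartheta+\sin\vartheta\cos\vartheta)/(2\sin^2\vartheta)$. Integration by parts then gives, for $k\ge2$,

$$\int d^2q_1\sin^{2k}\vartheta=s_3\,\frac{2k-1}{2k-2}\int_0^\pi\sin^{2k-2}\vartheta\,d\vartheta .$$

This integral converges, and the remaining one over $\mathbf q_3$ supplies the pole $1/(4\pi\epsilon)$. The case $k=2$ confirms Eq. (4.4) for $E_2$. The case $k=3$ gives

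$$E_3\equiv\Big\{\frac{\mathcal G^3}{s_1^3s_2^3s_3^2}\Big\}=\frac{15\epsilon}{128}+O(\epsilon^2). \tag{4.5}$$

### B. Diagrams with one quartic vertex

These diagrams have poles only when both loops are logarithmic. Besides the contractions equal to $\pm\nu$, the logarithmic contractions of the unshifted fields are

$$\langle\Delta^2\rangle=c^2\overline\Pi D\nu,\qquad \langle(\nabla\psi)^2\rangle=K_0uc^2z_2I,\qquad \langle\psi_\alpha h_\beta\rangle=-\langle\psi h_{\alpha\beta}\rangle=ucI\,Y_{\alpha\beta}.$$

Here $Y_{\alpha\beta}$ is the average of $\zeta q_\alpha q_\beta/q^2$ over directions of $\mathbf q$. Its trace is $z_1$, and its trace transverse to $n$ is $z_2$.

For the $h^4$ vertex, the first two terms of $(FB^2)_4$ average to $-(2+D/2)\nu\langle\Delta^2\rangle$. The six terms in square brackets average to $\nu^2$ times $D+2$, $-2D$, $-2D$, $4D$, $7$ and $\frac38D(D+2)$. Hence

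$$C_1=\frac{D+9+\frac38D(D+2)}{D^2}-z_0\overline\Pi . \tag{4.6}$$

For the $\psi h^3$ vertex, we contract two factors of $h$ in the square bracket of Eq. (2.6). Its five terms give $\nu$ times $\Delta$, $-\Delta$, $2\Delta+2(D-2)X$, $-(D-1)\Delta$ and $\frac D2\Delta_\perp$. Their sum is $\nu[(D-1)\Delta+(4-\frac32D)\Delta_\perp]$, and contraction with $\psi$ gives

$$C_2=-u\Big[2z_1^2+\Big(\frac8D-3\Big)z_2\Big]. \tag{4.7}$$

For the $\psi^2h^2$ vertex, only the last two terms of Eq. (2.7) contribute. They average to $(\frac D2-1)\nu\langle(\nabla\psi)^2\rangle-(ucz_1I)^2$, so

$$C_3=u\Big[z_1^2+\Big(\frac1D-\frac12\Big)z_2\Big]. \tag{4.8}$$

### C. Diagrams with two cubic vertices

One-particle-reducible diagrams vanish, because their connecting line has $q=0$. The rest contribute $-\frac1{12}\int V^2GGG$, summed over assignments of fields to the three lines. From Eq. (3.6),

$$\begin{aligned}
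C_4&=-\frac16\Big\{\frac{\overline{(v+u\mathcal G\sum_i\zeta_i)^2}}{(s_1s_2s_3)^2}\Big\},\\
C_5&=2u\Big\{\frac{\mathcal G\,\overline{f_1\zeta_2}}{s_1^2s_2^2s_3}\Big\}+u\overline\Pi E_1=uz_1(z_1-2z_2)+u\overline\Pi E_1,\\
C_6&=-\frac12\Big\{\frac{\overline{f_3^2}}{s_1s_2s_3^2}\Big\}=\frac{D-2}{8(D+2)} .
\end{aligned} \tag{4.9}$$

The term $u\overline\Pi E_1$ comes from the $c^2$ correction to $G_{hh}$. Using Eq. (3.7) and $e_1^2=4e_2-4\mathcal G$, we find

$$\begin{aligned}
C_4={}&-1+\frac7D-\frac{12(2D+1)}{D^2(D+2)}\\
&-u\Big[\frac34z_1-\frac{(D-1)(3-4E_2)+4E_2+8E_1}{D(D+2)}\Big]\\
&-\frac{u^2}{6}\Big[9z_2E_2-\frac{12E_3}{D(D+2)}\Big].
\end{aligned} \tag{4.10}$$

### D. Sum of the diagrams

The $u$-independent parts of $C_1$ and $C_4$ add to

$$\frac{(D-2)(4-D)(7D+2)}{8D^2(D+2)}=-\frac\epsilon4+O(\epsilon^2). \tag{4.11}$$

Apart from $u\overline\Pi E_1$, there are five terms linear in $u$. Those from $C_1$, $C_2$, $C_3$ and $C_5$ add to $uz_2(1-3/D)$. Including the one from $C_4$ gives

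$$u\Big[z_2\Big(1-\frac3D\Big)-\frac34z_1+\frac{9D^2-13D+8}{2D^2(D+2)}\Big]=u\,\frac{(D-2)^2(D+7)}{4D^2(D+2)}, \tag{4.12}$$

which is of order $\epsilon^2$. To leading order, the last line of Eq. (4.10) is $-39\epsilon u^2/512$ and $C_6$ is $-\epsilon/32$. Therefore

$$C=u\overline\Pi E_1-\epsilon\Big(\frac9{32}+\frac{39}{512}u^2\Big)+O(\epsilon^2). \tag{4.13}$$

### E. The area

On a flat background, the ratio of true to projected area is $Z=1+\frac12\langle w\rangle-\frac18\langle w^2\rangle$, with $\langle w^2\rangle=D(D+2)\nu^2$.

No new diagrams are needed for $\langle w\rangle$. A constant added to $\Pi$ is an insertion of $-\frac12\kappa_0c^2w$, so we can read $\langle w\rangle$ off the terms containing $\overline\Pi$ in Eqs. (4.1), (4.6) and (4.9):

$$\langle w\rangle=\frac{I}{\kappa_0}+(z_0-uE_1)\frac{I^2}{\kappa_0^2}.$$

It follows that

$$\ln Z=\frac{I}{2\kappa_0}+\frac{I^2}{2\kappa_0^2}\Big(z_0-uE_1-\frac{D+1}{2D}\Big). \tag{4.14}$$

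## V. Renormalization Equations

### A. Recursion relations

We differentiate Eqs. (4.1) and (4.14) at fixed bare couplings. We then eliminate $\kappa_0$ with $1/\kappa_0=1/\kappa-\overline\Pi I/\kappa^2$. The results are

$$\frac{d\kappa}{dI}=-z_0+z_2\frac{K_0}{\kappa}+\frac I\kappa\Big[u\overline\Pi(2E_1-z_2)-\epsilon\Big(\frac9{16}+\frac{39}{256}u^2\Big)\Big], \tag{5.1}$$

$$\frac{d\ln Z}{dI}=\frac1{2\kappa}+\frac I{\kappa^2}\Big[\frac{\epsilon}{4D}-\frac u2(2E_1-z_2)\Big]. \tag{5.2}$$

By Eqs. (3.5) and (4.4), $2E_1-z_2=3\epsilon/[8(D+2)]$. Both square brackets are thus of order $\epsilon$, and the limit $\epsilon\to0$ exists. Using Eqs. (3.2) and (3.3), and returning to $u=K/\kappa$, we obtain

$$2\pi\frac{d\kappa}{dl}=-\frac32+\frac38u+\lambda\Big(-\frac9{16}+\frac{39}{64}u-\frac3{16}u^2\Big), \tag{5.3}$$

$$\frac{d\ln Z}{dl}=\frac\lambda2+\lambda^2\Big(\frac18-\frac3{64}u\Big). \tag{5.4}$$

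In the coefficient $39/64$, the diagrams supply $9/64$ and Eq. (3.3) supplies $30/64$. Equation (5.3) is Eq. (1.2).

The calculation passes three checks beyond reproducing the one-loop flow.

1. Renormalizability requires the poles to cancel separately for each power of $u$. This imposes three conditions on Eq. (5.1) and two on Eq. (5.2), and all five hold.
2. The diagram $C_6$ contributes $-\lambda/16$ to Eq. (5.3). This is exactly the effect of the shift $K\to K-1/(12\pi)$ required by the conformal anomaly [3,12], which we did not put in.
3. The terms $\zeta_i^2$ in $C_4$ contribute $-9u^2\lambda/128$. This is exactly the effect of the replacement $K\to\overline K$ of Refs. [5,6].

The screening in the third check accounts for three eighths of the $u^2$ coefficient in Eq. (5.3).

### B. The crinkled phase

Let $\tau=1/(2\pi K)$, so that $\lambda=u\tau$. The right side of Eq. (5.3) vanishes at

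$$u^*=4+3\lambda^*+\cdots,\qquad \lambda^*=4\tau+12\tau^2+\cdots . \tag{5.5}$$

This is its only zero in the perturbative region, and it attracts that whole region at fixed $K$. Its location depends on the definition of $\kappa$, but the exponents do not.

A patch of linear size $1/\mu$ has area $\mu^{-2}Z$. Hence $d_H-2$ is the value of Eq. (5.4) on the fixed line:

$$d_H=2+2\tau+5\tau^2+O(\tau^3). \tag{5.6}$$

Linearizing Eq. (5.3) gives $\kappa-\kappa^*\propto e^{-\omega l}$, with

$$\omega=\tfrac32\lambda^*-\tfrac{57}{16}\lambda^{*2}=6\tau-39\tau^2+O(\tau^3). \tag{5.7}$$

We turn to the normals $\mathbf N$. The rotationally invariant correlation function weights points by area:

$$G_N(r)=\frac{\big\langle\iint dA\,dA'\;\mathbf N\!\cdot\!\mathbf N'\,\delta(|\mathbf R-\mathbf R'|-r)\big\rangle}{\big\langle\iint dA\,dA'\;\delta(|\mathbf R-\mathbf R'|-r)\big\rangle}. \tag{5.8}$$

The densities $dA$ and $\mathbf N\,dA$ are the only scalar and the only vector without derivatives of $\mathbf N$, so each is renormalized multiplicatively. The factor for $dA$ is $Z$. The factor for $\mathbf N\,dA$ is one, because $\sqrt g\,N_z=1$ identically in the Monge gauge.

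Thus $G_N$ equals $Z^{-2}$, evaluated at $\mu=1/r$, times a function of the running couplings and of $r/L$, where $L$ is the size of the membrane. On the fixed line and at fixed $r/L$, we obtain $G_N\propto r^{-\eta}$ with

$$\eta=2(d_H-2)=4\tau+10\tau^2+O(\tau^3). \tag{5.9}$$

The cancellation of the pole in Eq. (5.2) shows that $\ln Z$ has no $l^2$ term on the fixed line. This is the second-order test of exponentiation that Park and Lubensky called for.

The area weighting matters. Since $1/W=2-W+w^2/4+\cdots$, the unweighted Monge average has leading logarithms $\langle N_z\rangle=1-\frac12\lambda l+\frac38(\lambda l)^2$, which do not form an exponential.

### C. The Kosterlitz-Thouless transition

We now restore disclinations of charge $\pm2\pi/p$. Use conformal coordinates with metric $e^{2\sigma}\delta_{\alpha\beta}$, so that $\sqrt g\,S=-\nabla^2\sigma$. A core of radius $a$ has coordinate radius $ae^{-\sigma}$, which produces the geometric potential of Vitelli and Turner [13].

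Put $k=\pi K/p^2$, and let $y_a$ be the geometric mean of the two microscopic fugacities. The Coulomb Hamiltonian of Ref. [5] gives a neutral pair at coordinate separation $r$ the weight

$$y_a^2\,\frac{d^2r_1\,d^2r_2}{a^4}\Big(\frac ar\Big)^{2k}\exp\big[(2-k)(\sigma_1+\sigma_2)+2pk(\sigma_1-\sigma_2)\big]. \tag{5.10}$$

We average this over shapes by cumulants, with $u$ of order one. Near the transition $\lambda$ and $2-k$ are both $O(p^{-2})$. Because $\sigma$ begins at second order in $h$, its $n$th cumulant grows with $\ln r$ at a rate $O(\lambda^n)$.

The term in $2-k$ therefore changes the exponent of $r$ only by $O(p^{-4})$. Odd cumulants of $\sigma_1-\sigma_2$ vanish by symmetry, and the fourth contributes $O(p^4\lambda^4)=O(p^{-4})$.

The second cumulant follows from the bubble of Ref. [5], which is also our integral $E_2$:

$$\langle|\sigma_q|^2\rangle=\frac{3}{32\pi\kappa^2q^2}\,[1+O(\lambda)].$$

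The bubble converges at both large and small loop momentum, so it is dominated by momenta of order $q$. The rigidity in it must consequently be the running rigidity at scale $q$. We obtain

$$\frac{d\ln y}{dl}=2-\frac{\pi\overline K(l)}{p^2}+O(p^{-4}),\qquad \overline K(l)=K-\frac{3}{32\pi}u(l)^2 . \tag{5.11}$$

Screening by pairs has its usual leading form [5,14],

$$\frac{dK^{-1}}{dl}=\frac{4\pi^3}{p^2}y^2 . \tag{5.12}$$

Equation (5.11) has the form found by Park and Lubensky. The difference is that the quantity conserved at $y=0$ is $K$, while $\overline K$ flows to $K-3/(2\pi)$. This drift is too slow to appear in a one-loop equation. It lasts for $l\sim1/\omega$, however, and its total is of the same order as the screening itself.

The curve $\overline K=2p^2/\pi$ of Ref. [5] is therefore the locus where $dy/dl$ changes sign, and trajectories cross it. The critical line at $y\to0$ is set by the limit of large $l$:

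$$K_c^0=\frac{2p^2}{\pi}+\frac{3}{2\pi}+O(p^{-2}). \tag{5.13}$$

It does not depend on the microscopic bending rigidity.

That rigidity does matter at nonzero fugacity. For $y_a\ll p^{-2}$, the ratio $u$ relaxes from its microscopic value $u_a$ before $K$ changes appreciably. To leading order at $K=K_c^0$, Eqs. (5.3) and (5.11) become

$$\frac{du}{dl}=-\frac{3u^2(u-4)}{32p^2},\qquad \frac{d\ln y}{dl}=\frac{3(u^2-16)}{32p^2}.$$

These equations conserve $y\,u\,e^{-4/u}$. The membrane thus reaches the fixed line with fugacity

$$y_{\rm eff}=y_a\,\frac{u_a}{4}\,e^{1-4/u_a}. \tag{5.14}$$

From there, $t=\pi(K-K_c^0)/p^2$ obeys $dt/dl=-16\pi^2y^2$ and $dy/dl=-ty$. The separatrix $t=4\pi y$ gives the critical surface

$$K_c=K_c^0+p^2y_a\,u_a\,e^{1-4/u_a}. \tag{5.15}$$

At fixed $u_a$, the last term has relative corrections of order $p^{-2}$ and $p^2y_a$. It increases as the microscopic $\kappa$ decreases, so softening the membrane can still melt it.

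Inserting Eq. (5.13) in Eqs. (5.6), (5.7) and (5.9) gives the exponents at the transition, with errors $O(p^{-6})$:

$$d_H=2+\frac1{2p^2}-\frac1{16p^4},\qquad \eta=\frac1{p^2}-\frac1{8p^4},\qquad \omega=\frac3{2p^2}-\frac{57}{16p^4}. \tag{5.16}$$

For a hexatic, $p=6$, these give $K_c^0\simeq23.4$, $d_H\simeq2.0138$, $\eta\simeq0.0277$ and $\omega\simeq0.039$.

## VI. Review and Discussion

We have extended the renormalization of hexatic membranes to two loops. The crinkled fixed line survives, and its exponents are now determined to second order in $T/K$. The screening found by Park and Lubensky is one of several contributions at this order. Their conclusion that a decrease in $\kappa$ promotes melting remains true. At small fugacity, though, the shift of the transition is proportional to the fugacity.

For $p=6$ the second-order terms are small, which supports the use of the expansion up to the transition. The exponent $\omega$ is also small, with $1/\omega\simeq26$. A laboratory or simulated membrane will usually not have reached the fixed line. It should be described by integrating Eqs. (5.3), (5.4), (5.11) and (5.12) up to its own size. When $\omega\ln(L/a)\ll1$, the curve of Ref. [5] remains a good estimate of the apparent transition.

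Several questions remain. We have considered smooth surfaces of fixed topology without self-avoidance, and only their instability to disclination pairs. The limit $K\to\infty$ at fixed $\kappa$ also lies outside our calculation. At large $u$, Eq. (5.3) has a second, unstable zero near $u\lambda=2$. The two-loop term there is as large as the one-loop term, so this zero is not evidence for a crumpling transition.

## Appendix: A Check in Two Dimensions

The cancellation of poles does not test Eq. (3.3). We therefore outline a second calculation of $d_H$ that stays in $D=2$. It makes the usual conformal-gauge assumption that a covariant cutoff can be traded for a flat cutoff and a Liouville term [15]. It is only a consistency check, and nothing above depends on it.

In the spinor Weierstrass representation, a surface is a solution $\Psi$ of a Dirac equation with potential $m=e^\sigma H/2$, where $e^\sigma=\Psi^\dagger\Psi$. This representation has been applied to rigid strings and related to Gross-Neveu models before [16]. The bending energy is $2\kappa\int m^2$.

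Imposing the Dirac equation with a multiplier and integrating out $m$ gives the $O(N)$ Gross-Neveu model at $N=-4$. Its known two-loop flow [17] becomes $2\pi\,d\kappa/dl=-\frac32-\frac38\lambda$. The hexatic energy and the anomalies add $\frac12[K+27/(12\pi)]\int(\nabla\sigma)^2$. Here $27=26+2-1$ counts the ghosts, the spinors and the bond angle.

We expand $\sigma=\sigma^{(1)}+\sigma^{(2)}+\sigma^{(3)}$ in fluctuations of $m$ about a cylinder, with a sharp cutoff on $m$. The coefficient of $u\lambda$ in the flow has four parts:

- $5/64$ from $\langle(\nabla\sigma^{(2)})^2\rangle$;
- $1/64$ from $\langle\nabla\sigma^{(1)}\!\cdot\!\nabla\sigma^{(3)}\rangle$;
- $12/64$ from the cubic vertex generated by fixing the radius;
- $3/64$ from the corrected propagator.

The $u^2$ terms are the same integrals as in Sec. IV, so they are not tested independently. The flow in this scheme is

$$2\pi\frac{d\kappa}{dl}=-\frac32+\frac38u+\lambda\Big(\frac{21}{16}+\frac{21}{64}u-\frac3{16}u^2\Big),$$

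with fixed point $\lambda^*=4\tau+4\tau^2$.

The area operator is $e^{d_H\sigma}$. Weyl invariance requires $d_H-2$ to equal its anomalous dimension:

$$d_H-2=d_H\Big(\frac\lambda4+\frac{\lambda^2}{32}-\frac{3u\lambda^2}{128}\Big)+\frac3{32}\,d_H(d_H-1)\lambda^2 .$$

The solution is $d_H=2+2\tau+5\tau^2$, in agreement with Eq. (5.6), although the flow and the fixed point differ from those of Sec. V.
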